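\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{informal}{Theorem (informal)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathcal W_1}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\Tl}{\underline T}
\newcommand{\Tu}{\overline T}
\newcommand{\dd}{\,\mathrm d}

\title{Reflected diffusion models attain the exact minimax rate\\ on low-dimensional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known Wasserstein bounds for diffusion models with neural score estimators miss the minimax rate by a small power of the sample size or by logarithmic factors. We show that neither loss is necessary for reflected diffusion models on $[0,1]^D$. Denoising score matching over sparse ReLU networks of bounded depth has $1$-Wasserstein risk of order $n^{-(\alpha+1)/(2\alpha+d)}$ for $d\ge3$, $\sqrt{\log n/n}$ for $d=2$ and $n^{-1/2}$ for $d=1$. We give matching lower bounds in all three cases. The result holds for every smoothness $\alpha>0$ and for finite unions of curved $d$-dimensional pieces, which may have boundaries, cross each other and touch the faces of the cube. For $d\ge3$ it requires a regularity condition where the density vanishes. On embedded manifolds inside the cube, we remove this condition by using a time-weighted loss and a constrained network class.
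\end{abstract}

\section{Introduction}

Score-based generative models \cite{song21} produce samples by reversing a noising process whose score has been learned from data. For data confined to a bounded set, reflected Brownian motion is a natural choice of noise \cite{lou,fishman}. Holk, Strauch and Trottner developed the statistical theory of such models, first for fully supported targets \cite{hst24} and then for targets on a $d$-dimensional affine subspace \cite{hst}. The main theorem of \cite{hst} bounds the $1$-Wasserstein risk by $n^{-(\alpha+1-\delta)/(2\alpha+d)}$ for any $\delta>0$. It assumes integer Sobolev smoothness $\alpha>d/2$, a lower bound on the density in the interior of its support, much higher smoothness near the boundary of the support, and a positive distance to the faces of the cube. Minimax optimality and curved supports are left open there.

For unconstrained models, the same rate goes back to \cite{oko}. Later work treats closed manifolds and densities bounded below, and reduces the loss to a power of $\log n$ \cite{tang,zhang26,fu}. We know of no earlier result, reflected or not, in which neural score matching reaches the minimax rate up to a constant. Section~\ref{sec:disc} gives a closer comparison. Our contributions are as follows.
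\begin{itemize}
\item We prove the \emph{exact minimax rate} for the algorithm of \cite{hst}, changing only its tuning parameters. The result covers all $\alpha>0$, all $d\le D$ and curved supports.
\item We remove the logarithms from each part of the analysis. The main tools are an \emph{oracle inequality in Hellinger distance on path space} and a score approximation by networks of \emph{bounded depth and optimal metric entropy}.
\item For a modified estimator we obtain the same rate on unknown manifolds with \emph{no assumption on the density other than Besov smoothness}.
\end{itemize}

\paragraph{Forward reflected diffusion}
Let $\Omega=[0,1]^D$, let $\varphi_t$ be the $\mathcal N(0,tI_D)$ density, and let $\pi\colon\R^D\to\Omega$ be the folding map $\pi(x)_j=\operatorname{dist}(x_j,2\mathbb Z)$. Normally reflected Brownian motion started at $y$ has the law of $\pi(y+W_\cdot)$, where $W$ is a Brownian motion. Its transition density is
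\[
q_t(y,x)=\sum_{z\in\mathbb Z^D}\varphi_t(x_z-y),
\]
where $x_z$ is the preimage of $x$ under $\pi$ in $z+\Omega$; see \cite[Section 2]{hst}. The formula makes sense for every $y\in\R^D$. For a finite measure $\nu$ on $\R^D$ we put
\[
\nu_t=\int q_t(y,\cdot)\,\nu(\mathrm dy),\qquad \nu_t^+=\nu_t+n^{-2}.
\]
Both solve the Neumann heat equation on $\Omega$. We observe i.i.d.\ points $Y_1,\dots,Y_n\sim\mu$ with empirical measure $\hat\mu$. The true score is $s_0(x,t)=\nabla\log\mu_t(x)$.

\paragraph{Time reversal and generative sampling}
Given a drift $s$, the sampler solves
\begin{equation}\label{eq:back}
\mathrm dZ_r=s(Z_r,\Tu-r)\dd r+\mathrm dW_r+\mathbf n(Z_r)\dd\Lambda_r,\qquad Z_0\sim\mathcal U(\Omega),
\end{equation}
where $\mathbf n$ is the inward normal and $\Lambda$ the boundary local time. We write $\mu^s$ for the law of its output $Z_{\Tu-\Tl}$. All our drifts are bounded and Lipschitz in space, so \eqref{eq:back} is well posed \cite{tanaka}. Throughout,
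\[
h=n^{-1/(2\alpha+d)},\qquad \Tl=h^{2\alpha+2},\qquad t_i=2^i\Tl,\qquad I_i=[t_{i-1},t_i].
\]
The horizon $\Tu=t_K$ is the first grid point above $\log n$, and $t_*=t_{i_*}$ is the last grid point not above $h^2$.

\paragraph{Score estimation via denoising score matching}
Let $\Phi(L,S,B)$ be the set of ReLU networks $\R^{D+1}\to\R^D$ with at most $L$ layers, width at most $S$, and at most $S$ non-zero parameters, each bounded by $B$. Put
\[
L^{(i)}_s(y)=\int_{I_i}\int_\Omega|s(x,t)-\nabla_x\log q_t(y,x)|^2q_t(y,x)\dd x\dd t .
\]
As in \cite{hst}, the estimator $\hat s_n$ coincides on $[t_{i-1},t_i)$ with a measurably chosen minimiser of $\int L^{(i)}_s\dd\hat\mu$ over
\begin{equation}\label{eq:class}
\cS_i=\Big\{s\in\Phi(L,S_i,B):\ \sup_{\Omega\times I_i}|s|\le t_i^{-1/2}\log n\Big\}.
\end{equation}

\paragraph{Assumptions and main result}
Fix $\alpha>0$, $1\le d\le D$ and $R\ge1$. We write $B^s_{p,\infty}$ for Besov spaces, and $C^s$ for functions with $\lceil s\rceil-1$ bounded derivatives, the highest of which are H\"older continuous of order $s+1-\lceil s\rceil$. Let $\cP$ be the set of probability measures on $\Omega$ of the form $\mu=\sum_{j\le J}(\psi_j)_\#(f_j\dd u)$, with $J\le R$, such that:
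\begin{enumerate}[label=(A\arabic*)]
\item The map $\psi_j\colon[0,1]^d\to\R^D$ satisfies $\|\psi_j\|_{C^{\alpha+1}}\le R$ and $|\psi_j(u)-\psi_j(v)|\ge|u-v|/R$.
\item $f_j=g_j^2+k_j$, where $\|g_j\|_{B^\alpha_{2,\infty}}\le R$, $k_j\ge0$ and $\|k_j\|_{C^{2\alpha}}\le R$.
\end{enumerate}
For suitable $R$, this class contains every bounded $H^\alpha$ or $C^\alpha$ density that is bounded below on a compact $C^{\alpha+1}$ submanifold of $\Omega$, with or without boundary. To see this, take a finite atlas and a smooth partition of unity $\sum\chi_j^2=1$. Finite mixtures of such laws are also allowed.

The targets of \cite{hst} belong to $\cP$ when their boundary smoothness condition is understood, as in the small-time approximation proof there, for the density $p_0$ extended by zero. Indeed, take $g=\chi\sqrt{p_0}$ and $k=(1-\chi^2)p_0$ with a smooth interior cutoff $\chi$. If the condition is only imposed from inside the support, the inclusion still holds when the boundary is smooth.

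Our second class puts no restriction on the zeros of the density. Let $\cP^\circ$ be the set of probability measures $\mu$ on $\Omega$ satisfying:
\begin{enumerate}[label=(B)]
\item The support has distance at least $1/R$ from $\partial\Omega$. For each $x\in\operatorname{supp}\mu$ there are orthonormal coordinates centred at $x$ in which $\mu$ agrees on the ball $\cB(x,1/R)$ with the image of $f(u)\dd u$ under $u\mapsto(u,\phi(u))$. Here $f\ge0$, $\|f\|_{B^\alpha_{1,\infty}(\R^d)}\le R$ and $\|\phi\|_{C^{\alpha+1}(\R^d)}\le R$.
\end{enumerate}
Every target of \cite{hst} satisfies (B) for some $R$, with $\phi=0$, under either reading of the boundary condition. Define
\[
r_n=\begin{cases}n^{-1/2},&d=1,\\ \sqrt{\log n/n},&d=2,\\ n^{-(\alpha+1)/(2\alpha+d)},&d\ge3.\end{cases}
\]

\begin{informal}
For a suitable choice of network sizes with bounded depth,
\[
\sup_{\mu\in\cP}\E\,\W(\mu,\mu^{\hat s_n})\lesssim r_n .
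\]
If $R$ is large, no estimator has a smaller order of risk. For $d\ge3$, the same holds over $\cP^\circ$ for a time-weighted score matching estimator.
\end{informal}

The precise statements are Theorems~\ref{thm:main}, \ref{thm:zeros} and \ref{thm:lower}. Constants depend only on $\alpha,d,D,R$ and the tuning parameter $\delta$ of Theorem~\ref{thm:main}, and $n$ is assumed large in terms of these.

\paragraph{Organisation of the paper}
Section~\ref{sec:prob} collects facts on the heat flow and on path measures. Section~\ref{sec:rate} states the error bounds and derives the main theorems from them. Section~\ref{sec:disc} discusses related work and what remains open. The longer proofs are in the appendices.

\section{Probabilistic analysis}\label{sec:prob}

For finite measures with densities $a,b$, let
\[
\KL(a\|b)=\int\Big(a\log\frac ab-a+b\Big),\qquad H(a,b)^2=\int(\sqrt a-\sqrt b)^2 .
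\]
Then $H^2\le\KL$, and $\KL$ is subadditive under sums and integrals of pairs of measures. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\Big|\int G\,(a-b)\Big|\le H(a,b)\Big(2\int G^2(a+b)\Big)^{1/2}.
\end{equation}
We write $\|s\|^2_{I,\nu}=\int_I\int_\Omega|s|^2\nu_t\dd x\dd t$. A probability measure on $\Omega$ is called \emph{$d$-dimensional} if, for all $r\le1$, its support is covered by $O(r^{-d})$ balls of radius $r$. Members of $\cP\cup\cP^\circ$ and their empirical measures have this property, uniformly. The two lemmas below are proved in Appendix~\ref{app:prob}.

\begin{lemma}\label{lem:heat}
\begin{enumerate}[label=(\alph*)]
\item For positive solutions $u,v$ of the Neumann heat equation,
\[
\|\nabla\log u-\nabla\log v\|^2_{[a,b],u}=2\KL(u_a\|v_a)-2\KL(u_b\|v_b).
\]
\item $\int|\nabla\log q_t(y,\cdot)|^2q_t(y,\cdot)\le D/t$ and $\sup|q_{\Tu}-1|\lesssim n^{-4}$.
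\item If $\nu$ has mass $O(1)$ and $t\ge\Tl$, then $|\nabla\log\nu_t^+|\lesssim\sqrt{\log n/t}$.
\item If $\mu$ is $d$-dimensional, then $\E\,\KL(\hat\mu_t\|\mu_t)\lesssim n^{-1}(t\wedge1)^{-d/2}$.
\item Probability measures $\mu,\nu$ on $\Omega$ satisfy $\W(\mu,\mu_t)\le\sqrt{Dt}$, $\W(\mu_t,\nu_t)\le\W(\mu,\nu)$ and
\[
\W(\mu_{t_*},\nu_{t_*})\lesssim\sum_{i=i_*}^K\sqrt{t_i\wedge1}\,\|\mu_{t_i}-\nu_{t_i}\|_1 .
\]
\end{enumerate}
\end{lemma}

Let $I=[a,b]$ with $a>0$. Under a reference measure $\mathbb W$, let $Z$ be the reflected Brownian motion driven by $W$ and started from the uniform law. For a probability density $\rho$ and a bounded drift $s$, define
\[
\frac{\mathrm d\Q_I(\rho,s)}{\mathrm d\mathbb W}=\rho(Z_0)\exp\Big(\int_0^{b-a}s(Z_r,b-r)\cdot\mathrm dW_r-\frac12\int_0^{b-a}|s(Z_r,b-r)|^2\dd r\Big).
\]
By Girsanov's theorem, this describes the backward dynamics with drift $s$, started from $\rho$ at noise level $b$. We write $Z(t)=Z_{b-t}$ for the position at noise level $t$, and
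\[
H_i(s)=H\big(\Q_{I_i}(\mu_{t_i},s_0),\,\Q_{I_i}(\mu_{t_i},s)\big).
\]

\begin{lemma}\label{lem:path}
Let $\nu$ be a probability measure on $\Omega$, and let $s$ be bounded.
\begin{enumerate}[label=(\alph*)]
\item Under $\Q_I(\nu_b,\nabla\log\nu)$, the process $(Z(t))_{t\in I}$ has the law of the forward process started from $\nu$ at time $0$. Moreover,
\[
\KL\big(\Q_I(\nu_b,\nabla\log\nu)\,\|\,\Q_I(\nu_b,s)\big)=\tfrac12\|s-\nabla\log\nu\|^2_{I,\nu}.
\]
\item The difference $\int L_s^{(i)}\dd\nu-\|s-\nabla\log\nu\|^2_{I_i,\nu}$ does not depend on $s$.
\item $\E\exp\big(-\tfrac14[L^{(i)}_s(Y_1)-L^{(i)}_{s_0}(Y_1)]\big)\le1-\tfrac12H_i(s)^2$.
\end{enumerate}
\end{lemma}

Part (c) rests on the interpretation of the denoising loss as an averaged negative log-likelihood of paths, which is familiar from \cite{songml}.

\section{Wasserstein convergence rate}\label{sec:rate}

We treat noise levels above and below $t_*$ differently. Above $t_*$, the networks are large enough to reproduce the empirical score, so the sampler essentially arrives at $\hat\mu_{t_*}$. Below $t_*$, their size is restricted, and we compare with the true score.

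\subsection{Error decomposition}

Lemma~\ref{lem:path}(c) allows us to use the classical argument for maximum likelihood estimators \cite{barron}. Unlike a Bernstein inequality, it does not multiply the entropy by a bound on the loss.

\begin{proposition}\label{prop:oracle}
Let $i\le i_*$, $L=O(1)$ and $S_i,B\le n^{O(1)}$. For every probability measure $\mu$ on $\Omega$,
\[
\E H_i(\hat s_n)^2\lesssim\inf_{s\in\cS_i}\|s-s_0\|^2_{I_i,\mu}+\frac{S_i\log n}{n}.
\]
\end{proposition}

\begin{proof}
There are $n^{O(S_i)}$ sparsity patterns, and a network is $n^{O(1)}$-Lipschitz in its parameters. Hence $\cS_i$ contains an $n^{-2}$-net $\mathcal N$ for the supremum norm on $\Omega\times I_i$ with $\log|\mathcal N|\lesssim S_i\log n$. Put $e_s=\int(L^{(i)}_s-L^{(i)}_{s_0})\dd\hat\mu$. By Lemma~\ref{lem:path}(c) and independence,
\[
\E\exp\big(nH_i(s)^2/2-ne_s/4\big)\le1\qquad\text{for each }s.
\]
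Summing over $\mathcal N$ and applying Jensen's inequality gives
\[
\E\max_{s\in\mathcal N}\big(H_i(s)^2-e_s/2\big)\le2\log|\mathcal N|/n .
\]
Let $\bar s\in\mathcal N$ be nearest to $\hat s_n$. Girsanov's theorem gives $|H_i(\bar s)-H_i(\hat s_n)|\le n^{-2}$. By Lemma~\ref{lem:heat}(b) and \eqref{eq:class}, $\sqrt{L_s^{(i)}}\lesssim\log n$ on $\cS_i$, so $|e_{\bar s}-e_{\hat s_n}|\lesssim n^{-2}\log n$. Finally, for any $s\in\cS_i$, Lemma~\ref{lem:path}(b) gives $\E e_{\hat s_n}\le\E e_s=\|s-s_0\|^2_{I_i,\mu}$.
\end{proof}

To pass to the Wasserstein distance, we exchange the drift one interval at a time, following \cite{oko,hst}. Replacing their truncation of the paths by \eqref{eq:cs} moves the logarithm into a negligible term.

\begin{proposition}\label{prop:stab}
Let $|s(x,t)|\le t^{-1/2}\log n$, and let $\rho'$ be the law of $Z(\Tl)$ under $\Q_{[\Tl,t_*]}(\rho,s)$. Put $H_*=H(\rho,\mu_{t_*})$ and $\bar H=H_*+\sum_{i\le i_*}H_i(s)$. Then
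\[
\W(\rho',\mu_{\Tl})\lesssim\W(\rho,\mu_{t_*})+(1+\bar H\log^2n)^{1/2}\Big(\sqrt{t_*}\,H_*+\sum_{i\le i_*}\sqrt{t_i}\,H_i(s)\Big).
\]
\end{proposition}

The proof is in Appendix~\ref{app:stab}.

\subsection{Score approximation}

\begin{theorem}\label{thm:approx}
For $\delta>0$ there are constants $L,C$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Let $\nu$ be $d$-dimensional and $\tau\in[\Tl,\Tu]$. Some $s\in\Phi(L,C(\tau\wedge1)^{-d/2}n^\delta,n^C)$ satisfies $|s-\nabla\log\nu_t^+|\le n^{-2}$ on $\Omega\times[\tau,\Tu]$.
\item Let $\mu\in\cP$, $i\le i_*$ and $\sqrt{t_i}\le\ell\le h$. Some $s\in\Phi(L,C\ell^{-d}/\log n,n^C)$ satisfies $|s|\le t_i^{-1/2}\log n$ on $\Omega\times I_i$ and
\[
\|s-s_0\|^2_{I_i,\mu}\lesssim\ell^{2\alpha+2}/t_i+n^{-2}.
\]
\end{enumerate}
\end{theorem}

The factor $1/\log n$ in (b) cancels the logarithm in Proposition~\ref{prop:oracle}. It comes from the caching idea of Yarotsky \cite{yarotsky}. The proof, in Appendix~\ref{app:approx}, has four steps.
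\begin{enumerate}
\item We group the cells of side $\ell$ into blocks of about $\log n$ cells. Each block is described by $O(1)$ numbers and a small shared dictionary.
\item We show that the resulting measure is close to $\mu$ in relative entropy after smoothing. By Lemma~\ref{lem:heat}(a), this controls the score error.
\item We compute the contribution of one block to the smoothed density with a small network.
\item We retrieve the blocks near a given point, using $O(1)$ parameters per block.
\end{enumerate}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Fix $\delta\in(0,1/2]$. There are constants $L,C$ such that, with $B=n^C$ and
\[
S_i=\Big\lceil\frac{C\,n^{d/(2\alpha+d)}}{\log n}\Big(\frac{h^2}{t_i}\Big)^{\delta/2}\Big\rceil\quad(i\le i_*),\qquad
S_i\ge C(t_i\wedge1)^{-d/2}n^\delta\quad(i>i_*),
\]
the minimiser $\hat s_n$ over the classes \eqref{eq:class} satisfies
\[
\sup_{\mu\in\cP}\E\,\W(\mu,\mu^{\hat s_n})\lesssim r_n .
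\]
\end{theorem}

The parameter $\delta$ affects the networks and the constant, but not the rate.

\begin{proof}
\emph{Large times.} Let $i>i_*$, and apply Theorem~\ref{thm:approx}(a) to $\nu=\hat\mu$ and $\tau=t_{i-1}$. The resulting network belongs to $\cS_i$ by Lemma~\ref{lem:heat}(c). By Lemma~\ref{lem:path}(b), $\hat s_n$ is a best approximation of $\nabla\log\hat\mu$ in $\cS_i$. Hence Lemma~\ref{lem:heat}(a) gives
\[
\|\hat s_n-\nabla\log\hat\mu\|^2_{I_i,\hat\mu}\le2n^{-4}|I_i|+4\KL(\hat\mu_{t_{i-1}}\|\hat\mu^+_{t_{i-1}})\lesssim n^{-2}.
\]
We use Lemma~\ref{lem:path}(a), Pinsker's inequality, and Lemma~\ref{lem:heat}(b) for the initial law. They show that the law of the sampler at noise level $t_*$ is within $O(\sqrt{\log n}/n)$ of $\hat\mu_{t_*}$ in total variation. At a cost of $o(r_n)$, we may therefore restart the sampler from $\rho=\hat\mu_{t_*}$.

\emph{The restart.} Lemma~\ref{lem:heat}(d) gives $\E H_*^2\lesssim h^{-d}/n=h^{2\alpha}$. For $d\ge3$, parts (d) and (e) give
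\[
\E\,\W(\hat\mu_{t_*},\mu_{t_*})\lesssim n^{-1/2}\sum_{i=i_*}^K(t_i\wedge1)^{1/2-d/4}\lesssim n^{-1/2}h^{1-d/2}=r_n .
\]
For $d\le2$, we bound the same distance by $\W(\hat\mu,\mu)$. By (A1), $\mu$ is a Lipschitz image of a law on $J$ separated cubes in $\R^d$. For any law on a cube, the empirical measure has expected $\W$-error $O(n^{-1/2})$ if $d=1$ and $O(\sqrt{\log n/n})$ if $d=2$ \cite{bobkov}. So the bound is again $O(r_n)$.

\emph{Small times.} For $i\le i_*$, put $\varrho_i=\sqrt{t_i}/h\in[h^\alpha,1]$, $\eta=\delta/d$ and $\ell_i=h\varrho_i^\eta\in[\sqrt{t_i},h]$. Then $S_i=\lceil C\ell_i^{-d}/\log n\rceil$. Proposition~\ref{prop:oracle} and Theorem~\ref{thm:approx}(b) yield
\[
t_i\,\E H_i(\hat s_n)^2\lesssim\ell_i^{2\alpha+2}+\frac{t_i\ell_i^{-d}}n
=h^{2\alpha+2}\big(\varrho_i^{(2\alpha+2)\eta}+\varrho_i^{2-\delta}\big)\lesssim h^{2\alpha+2}\varrho_i^{2\eta}.
\]
In particular $\E H_i(\hat s_n)^2\lesssim h^{2\alpha}\varrho_i^{2\eta-2}\le h^{2\alpha\eta}$, so that $\E\bar H\log^2n\to0$. Now take expectations in Proposition~\ref{prop:stab}. The Cauchy--Schwarz and Minkowski inequalities give
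\[
\E\,\W(\rho',\mu_{\Tl})\lesssim r_n+h^{\alpha+1}\Big(1+\sum_{i\le i_*}\varrho_i^\eta\Big)\lesssim r_n,
\]
because the sum is geometric and $h^{\alpha+1}\lesssim r_n$. Lastly, $\W(\mu,\mu_{\Tl})\le\sqrt D\,h^{\alpha+1}$.
\end{proof}

\begin{remark}\label{rem:low}
For $d\le2$, one may use the large-time sizes on all intervals. The first two parts of the proof, with $t_*$ replaced by $\Tl$, then give the rate $r_n$ under (A1) alone, with no assumption on the densities.
\end{remark}

\subsection{Densities with arbitrary zeros}

Let $d\ge3$. We now fit one network for all times. We train it only at noise levels above $t_*$, and constrain it to follow a heat flow below. By Theorem~\ref{thm:approx}(a) and compactness, there is a finite set $\cS^\circ\subset\Phi(L,C\Tl^{-d/2}n^\delta,n^C)$ with two properties:
\begin{itemize}
\item each $s\in\cS^\circ$ is within $2n^{-2}$ of $\nabla\log\nu^+$ on $\Omega\times[\Tl,\Tu]$ for some $\nu\in\cP^\circ$;
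\item each $\nu\in\cP^\circ$ is approximated in this way by some $s\in\cS^\circ$.
\end{itemize}
Let $\hat s_n^\circ$ minimise $\sum_{i>i_*}w_i\int L^{(i)}_s\dd\hat\mu$ over $\cS^\circ$, where $w_i=(t_i\wedge1)^{5/4}$.

\begin{theorem}\label{thm:zeros}
For $d\ge3$ and every $\alpha>0$,
\[
\sup_{\mu\in\cP^\circ}\E\,\W(\mu,\mu^{\hat s_n^\circ})\lesssim n^{-(\alpha+1)/(2\alpha+d)}.
\]
\end{theorem}

The main ingredient is the following deconvolution inequality, proved in Appendix~\ref{app:deconv}.

\begin{proposition}\label{prop:deconv}
For all $\mu,\nu\in\cP^\circ$,
\[
\W(\mu,\nu)\le\W(\mu_{t_*},\nu_{t_*})+Ch\big(\|\mu_{t_*}-\nu_{t_*}\|_1+h^\alpha\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Let $\hat\nu\in\cP^\circ$ correspond to $\hat s_n^\circ$. The function $\nabla\log\hat\nu^+$ is the score of a mixture of $\hat\nu$ with a fraction $O(n^{-2})$ of the uniform law. So Lemmas~\ref{lem:heat}(b),(e) and \ref{lem:path}(a) give $\W(\mu^{\hat s_n^\circ},\hat\nu)\lesssim h^{\alpha+1}$.

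For $\nu\in\cP^\circ$, put $\kappa_i(\nu)=\KL(\hat\mu_{t_i}\|\nu^+_{t_i})$. By Lemma~\ref{lem:heat}(a),
\[
\mathcal R(\nu):=\sum_{i>i_*}w_i\|\nabla\log\nu^+-\nabla\log\hat\mu\|^2_{I_i,\hat\mu}=2\sum_{i>i_*}w_i\big(\kappa_{i-1}(\nu)-\kappa_i(\nu)\big).
\]
Lemma~\ref{lem:path}(b) and the definition of $\cS^\circ$ give $\mathcal R(\hat\nu)\lesssim\mathcal R(\mu)+n^{-2}$. Subadditivity gives $\kappa_i(\mu)\le\KL(\hat\mu_{t_i}\|\mu_{t_i})+n^{-2}$. Thus, by Lemma~\ref{lem:heat}(d),
\[
\E\mathcal R(\hat\nu)\lesssim n^{-1}\sum_{i>i_*}(t_i\wedge1)^{5/4-d/2}\lesssim h^{2\alpha+5/2}.
\]
The increments $\kappa_{i-1}-\kappa_i$ are non-negative, the weights are non-decreasing, and $\kappa_K\lesssim n^{-2}$. Therefore $\kappa_j(\hat\nu)\lesssim\mathcal R(\hat\nu)/w_j+n^{-2}$ for $j\ge i_*$. With \eqref{eq:cs} and Lemma~\ref{lem:heat}(d), this yields
\[
\E\|\mu_{t_j}-\hat\nu_{t_j}\|_1\lesssim h^{\alpha+5/4}(t_j\wedge1)^{-5/8}.
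\]
Proposition~\ref{prop:deconv} and Lemma~\ref{lem:heat}(e) now give
\[
\E\,\W(\mu,\hat\nu)\lesssim h^{\alpha+1}+h^{\alpha+5/4}\sum_{j=i_*}^K(t_j\wedge1)^{-1/8}\lesssim h^{\alpha+1}.\qedhere
\]
\end{proof}

\subsection{Lower bound}

\begin{theorem}\label{thm:lower}
If $R$ is large enough, every estimator $\tilde\mu$ satisfies $\sup_{\mu\in\cP}\E\,\W(\mu,\tilde\mu)\gtrsim r_n$. For $d\ge3$, the same holds with $\cP^\circ$ in place of $\cP$.
\end{theorem}

For $d\ne2$ this is essentially the bound of \cite{nwb}. For $d=2$, the bounds of \cite{nwb,divol} leave a logarithmic gap, which the theorem closes. The proof is in Appendix~\ref{app:lower}. For $d=1$, it shows that the exponent $(\alpha+1-\delta)/(2\alpha+d)$ cannot hold uniformly in $\mu$ for small $\delta$, since it then exceeds $1/2$.

\section{Discussion}\label{sec:disc}

\paragraph{Minimax optimal estimation}
The closest results are \cite{hst} for reflected models, and \cite{tang,azangulov,zhang26,fu} for Ornstein--Uhlenbeck models on manifolds. All lose at least a logarithmic factor. So do \cite{sal} for full-dimensional targets and \cite{bonis} for Sobolev-constrained score classes. Rates without logarithms were obtained for full-dimensional densities bounded below, with kernel-type score estimators \cite{dou} and with Fourier score classes \cite{miyatake}. The bounds of \cite{chak} allow much more general targets, but do not improve with the smoothness of the density. In regression, logarithms have been removed for ReLU networks through sharp entropy bounds \cite{ou}. Proposition~\ref{prop:deconv} is a relative of the interpolation inequalities on submanifolds in \cite{steph}, which hold up to logarithmic factors.

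\paragraph{Zeros of the density}
For $d\ge3$, we have not proved that the \emph{unmodified} estimator $\hat s_n$ attains the rate $r_n$ over all of $\cP^\circ$. Theorem~\ref{thm:zeros} changes the loss and uses much larger networks, constrained to the scores of the model. Here is a heuristic reason for the difficulty. A $C^\alpha$ density may have bumps of width $r=n^{-1/(\alpha+d)}$ and height $r^\alpha$, each carrying about one observation. These cost only $r^{1+\alpha}$ in $\W$. But they contribute $r^{1+\alpha/2}\gg r_n$ to the sum in Proposition~\ref{prop:stab}. Whether $\hat s_n$ is actually suboptimal for such targets is open.

\paragraph{Tuning, dimension and discretisation}
As in \cite{hst}, the tuning depends on $\alpha$ and $d$, and we assume exact minimisation and exact simulation of \eqref{eq:back}. We do not track the dependence of the constants on $D$. In that respect \cite{azangulov,fu} are more precise.

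\appendix
\section{Proofs for Section \ref{sec:prob}}\label{app:prob}

We write $P_t$ for the Neumann heat semigroup on $\Omega$.

\begin{proof}[Proof of Lemma~\ref{lem:heat}]
(a) This is de Bruijn's identity. Differentiate $\KL(u_t\|v_t)$ and integrate by parts. The boundary terms vanish by the Neumann condition.

(b) By Cauchy--Schwarz, $|\nabla q_t|^2/q_t\le\sum_z(|\nabla\varphi_t|^2/\varphi_t)(x_z-y)$, and the right side has integral $D/t$ over $\Omega$. The cosine expansion of $q_t$ gives $|q_t-1|\lesssim e^{-\pi^2t/2}$ for $t\ge1$.

(c) Distinguishing whether or not $|x|^2\le At\log n$, we get
\[
|\nabla\varphi_t(x)|\le\sqrt{A\log n/t}\;\varphi_t(x)+Ct^{-1/2}n^{-A/8}\varphi_{2t}(x).
\]
Sum over $z$ and integrate against $\nu$. Since $\nu_{2t}\lesssim n^D$, the second term contributes at most $t^{-1/2}n^{-2}$ when $A$ is large.

(d) Let $M=\operatorname{supp}\mu$. Bounding $\KL$ by the $\chi^2$-divergence gives
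\[
n\,\E\,\KL(\hat\mu_t\|\mu_t)\le\int_\Omega\frac{\int q_t(y,x)^2\mu(\mathrm dy)}{\mu_t(x)}\dd x\le\int_\Omega\sup_{y\in M}q_t(y,x)\dd x\le\int_{\R^D}\sup_{y\in M}\varphi_t(x-y)\dd x .
\]
Cover $M$ by $O((t\wedge1)^{-d/2})$ balls $\cB(y_0,\sqrt t)$. On each of them, $\varphi_t(x-y)\lesssim\varphi_{2t}(x-y_0)$.

(e) The first two claims follow from the representation $\pi(y+W_t)$, since $\pi$ is $1$-Lipschitz. For the third, let $F$ be $1$-Lipschitz with $F(0)=0$. Then $\|F-P_tF\|_\infty\le\sqrt{D(t\wedge1)}$ and
\[
P_{t_*}F=\sum_{i=i_*}^{K-1}P_{t_i}(F-P_{t_i}F)+P_{t_K}F .
\]
Integrate this against $\mu-\nu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
(a) Under $\mathbb W$, It\^o's formula and the Neumann condition give $\mathrm d\nu_{b-r}(Z_r)=\nabla\nu_{b-r}(Z_r)\cdot\mathrm dW_r$. Hence
\begin{equation}\label{eq:htrans}
\mathrm d\Q_I(\nu_b,\nabla\log\nu)=\nu_a(Z(a))\dd\mathbb W .
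\end{equation}
Since $Z$ is stationary and reversible under $\mathbb W$, the first claim follows. The second is then Girsanov's formula for the relative entropy.

(b) Expand the square, and use $\int\nabla_xq_t(y,x)\,\nu(\mathrm dy)=\nabla\nu_t(x)$.

(c) Let $I=I_i=[a,b]$, $\mathbb P=\Q_I(\mu_b,s_0)$ and $\Q=\Q_I(\mu_b,s)$. Let $\mathbb P_y$ be the measure \eqref{eq:htrans} for $\nu=\delta_y$. Since \eqref{eq:htrans} is linear in $\nu$, we have $\mathbb P=\int\mathbb P_y\,\mu(\mathrm dy)$. Now
\[
\log\frac{\mathrm d\Q}{\mathrm d\mathbb P}=\int(s-s_0)\cdot\mathrm dW-\frac12\int(|s|^2-|s_0|^2)\dd r .
\]
Under $\mathbb P_y$, the process $W$ has drift $\nabla\log q_t(y,Z(t))$ at noise level $t$, and $Z(t)\sim q_t(y,\cdot)$. Therefore
\[
\E_{\mathbb P_y}\log\frac{\mathrm d\Q}{\mathrm d\mathbb P}=-\frac12\big(L^{(i)}_s(y)-L^{(i)}_{s_0}(y)\big).
\]
By Jensen's inequality, the left side of (c) is at most $\E_{\mathbb P}(\mathrm d\Q/\mathrm d\mathbb P)^{1/2}=1-H_i(s)^2/2$.
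\end{proof}

\section{Remaining proofs for Section \ref{sec:rate}}

\subsection{Proof of Proposition~\ref{prop:stab}}\label{app:stab}

For $0\le i\le i_*$, let $\Q_i$ be the path measure on $[\Tl,t_*]$ that starts from $\mu_{t_*}$ and uses the drift $s_0$ above $t_i$ and $s$ below $t_i$. Let $\Q_*=\Q_{[\Tl,t_*]}(\rho,s)$.

The densities of $\Q_i$ and $\Q_{i-1}$ differ only in the factor belonging to $I_i$. The later factors have conditional mean one, and $Z(t_i)\sim\mu_{t_i}$ under both measures. Hence $H(\Q_i,\Q_{i-1})=H_i(s)$, and likewise $H(\Q_*,\Q_{i_*})=H_*$. All these measures are thus within Hellinger distance $\bar H$ of $\Q_0$.

Put $\Delta_i=|Z(\Tl)-Z(t_i)|$. For reflection in $[0,1]$, an increment of the reflected path is at most the oscillation of the driving path. For an upward increment, this is seen by starting from the last visit to $0$, if there is one. Downward increments are symmetric. The bound on $s$ and Lemma~\ref{lem:path}(a) therefore give
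\[
\E_{\Q_0}\Delta_i^4\lesssim t_i^2,\qquad\E_{\Q}\Delta_i^4\lesssim t_i^2\log^4n\quad\text{for }\Q\in\{\Q_{i-1},\Q_i,\Q_*\}.
\]
Applying \eqref{eq:cs} to $G=\Delta_i^2$ and the pair $(\Q,\Q_0)$, we get $\E_\Q\Delta_i^2\lesssim t_i(1+\bar H\log^2n)$.

Let $F$ be $1$-Lipschitz and $G_i=F(Z(\Tl))-F(Z(t_i))$, so that $|G_i|\le\Delta_i$. Telescoping gives
\[
\int F\,(\rho'-\mu_{\Tl})=\int F\,(\rho-\mu_{t_*})+(\E_{\Q_*}-\E_{\Q_{i_*}})G_{i_*}+\sum_{i=1}^{i_*}(\E_{\Q_i}-\E_{\Q_{i-1}})G_i .
\]
Bound each difference by \eqref{eq:cs}, and take the supremum over $F$.\qed

\subsection{Proof of the score approximation theorem}\label{app:approx}

We construct circuits in the sense of Appendix~\ref{app:nn}, and convert them to networks by Lemma~\ref{lem:circuit}. An error is \emph{negligible} if it can be made $O(n^{-A})$ for any prescribed $A$. Suppose that $\nu_t$ and $\nabla\nu_t$ are computed with negligible error and are bounded by $n^{O(1)}$. Then $\nabla\log\nu_t^+$ is also computed with negligible error, because $\nu_t^+\ge n^{-2}$.

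\begin{proof}[Proof of Theorem~\ref{thm:approx}(a)]
Let $\gamma=\delta/(d+2)$ and $r=\sqrt{\tau\wedge1}\,n^{-\gamma}$. Partition the support of $\nu$ into $O(r^{-d})$ sets of diameter at most $r$. By Carath\'eodory's theorem, the restriction of $\nu$ to each set can be replaced by $O(1)$ atoms in its closure with the same moments up to order $p$. We have
\[
|\partial_y^\beta\partial_x^{\beta'}q_t|\lesssim(t\wedge1)^{-(D+|\beta|+|\beta'|)/2}.
\]
By Taylor's formula, the replacement changes $\nu_t$ and $\nabla\nu_t$ by $O(n^{-\gamma p}\Tl^{-(D+1)/2})$ for $t\ge\tau$. This is negligible, as $p$ is arbitrary. The terms of $q_t$ with $|z|>\log^2n$ are also negligible. The remaining finite sum is a circuit with $O(r^{-d}\log^{2D}n)$ wires and gates. Lemma~\ref{lem:circuit} gives a network of size $O(r^{-d}n^{2\gamma})$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}(b)]
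We treat one term $\psi_\#((g^2+k)\dd u)$ of $\mu$. The $J$ terms are combined by adding the approximating measures. Put $\sigma=\sqrt{t_i}$ and $\gamma=1/((d+3)(2\alpha+d))$. Increasing $\ell$ by a factor of at most $2$, we assume that $\ell=2^{-b}$.

\medskip\noindent\textbf{Step 1: coding by blocks.}
Let $V_j$ be the space of piecewise polynomials of degree at most $m=\lceil2\alpha\rceil$ on the dyadic cubes of side $2^{-j}$ in $[0,1]^d$. Let $\Pi_j$ be the $L^2$-projection onto $V_j$. We use the standard estimate \cite{devore}
\[
\|F-\Pi_jF\|_p\lesssim2^{-j\beta}\|F\|_{B^\beta_{p,\infty}},\qquad 0<\beta<m+1,\quad p\in\{2,\infty\}.
\]
Let $a<b$, $\bar\ell=2^{-a}$ and $M=2^{(b-a)d}$. Dyadic cubes $Q$ of side $\bar\ell$ are called \emph{blocks}, and dyadic cubes $U$ of side $\ell$ are called \emph{cells}. Let $T_Q$ be the affine rescaling of $Q$ to $[0,1]^d$. Given a dictionary $\mathcal A\subset V_{b-a}$, call a function \emph{coded} if on each block it has the form
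\[
P_Q+\varepsilon_Q\,(w_Q\circ T_Q),\qquad P_Q\text{ a polynomial of degree}\le m,\quad\varepsilon_Q\ge0,\quad w_Q\in\mathcal A .
\]
We claim that there are a dictionary with $\log|\mathcal A|\le C_0M$ and coded functions $\tilde g,\tilde k,\tilde\psi$ (coordinatewise) and $\omega$ such that, with $e=g-\tilde g$,
\begin{equation}\label{eq:code}
\|e\|_2\lesssim\ell^\alpha,\qquad\|k-\tilde k\|_\infty\le C_1\ell^{2\alpha},\qquad\|\psi-\tilde\psi\|_\infty\lesssim\ell^{\alpha+1},\qquad\int\omega\lesssim\ell^{2\alpha}.
\end{equation}
Moreover, $\omega$ is constant on each cell $U$, and $\int_U\omega\ge\int_Ue^2$.

Let $F$ have bounded $B^\beta_{p,\infty}$-norm. For $a<j\le b$, let $v_{Q,j}\in V_{j-a}$ be the restriction of $(\Pi_j-\Pi_{j-1})F$ to $Q$, rescaled to the unit cube. Set
\[
P_Q=\Pi_aF|_Q,\qquad\varepsilon_Q=\sum_{a<j\le b}2^{-(b-j)(\beta+1)}\|v_{Q,j}\|_p .
\]
The step function with values $\varepsilon_Q$ has $L^p$-norm $\lesssim\sum_j2^{-(b-j)(\beta+1)}2^{-j\beta}\lesssim\ell^\beta$. If $\varepsilon_Q>0$, then $v_{Q,j}/\varepsilon_Q$ lies in the $L^p$-ball of radius $2^{(b-j)(\beta+1)}$ in $V_{j-a}$. This space has dimension $O(M2^{-(b-j)d})$. So the ball has a $2^{-(b-j)}$-net of log-cardinality $O(M2^{-(b-j)d}(b-j+1))$.

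Put into $\mathcal A$ all sums of one element from each of these nets. Their log-cardinality is $O(M)$, and one of them is within $2$ of $\sum_jv_{Q,j}/\varepsilon_Q$ in $L^p$. The resulting coded function is within $O(\ell^\beta)$ of $F$ in $L^p$. Taking $(\beta,p)=(\alpha,2)$, $(2\alpha,\infty)$ and $(\alpha+1,\infty)$ gives the first three bounds.

For $\omega$, let $P_Q=0$, and let $\varepsilon_Q$ be the mean of $e^2$ on $Q$. On each cell of $Q$, round the mean of $e^2$ up to an integer multiple of $\varepsilon_Q$. These $M$ non-negative integers have sum at most $2M$, which leaves at most $8^M$ possibilities. Add the corresponding step functions to $\mathcal A$. This proves the claim.

We choose $b-a$ maximal subject to $C_0M\le\gamma\log n$. Then $|\mathcal A|\le n^\gamma$, there are $O(\ell^{-d}/\log n)$ blocks, and $\bar\ell\lesssim h\log n$. All coefficients above are bounded by $n^{O(1)}$.

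\medskip\noindent\textbf{Step 2: the score error.}
Define
\[
\tilde f=\tilde g^2+(\tilde k+C_1\ell^{2\alpha})+\omega\ge0,\qquad\nu=\tilde\psi_\#(\tilde f\dd u).
\]
This measure has bounded support and mass $O(1)$. Let $\kappa(v,v')=v\log(v/v')-v+v'$. Data processing under $\pi$ gives
\begin{equation}\label{eq:pair}
\KL\big(v\,q_t(y,\cdot)\,\|\,v'q_t(y',\cdot)\big)\le\kappa(v,v')+\frac{v|y-y'|^2}{2t}.
\end{equation}
We split $g^2+k$ into three parts and compare each with one term of $\tilde f$, using \eqref{eq:pair} and subadditivity. Let $E=\{|g|\le2|\tilde g|\}$.

First compare $g^2\mathbf 1_E$ with $\tilde g^2$, at the points $\psi(u)$ and $\tilde\psi(u)$. On $E$ we have $\kappa\le(g^2-\tilde g^2)^2/\tilde g^2\le9e^2$, with $\kappa=0$ if $\tilde g=0$. Off $E$ we have $\kappa=\tilde g^2\le e^2$. Next compare $k$ with $\tilde k+C_1\ell^{2\alpha}\in[k,k+2C_1\ell^{2\alpha}]$ in the same way. Here $\kappa\le2C_1\ell^{2\alpha}$. By \eqref{eq:code}, these two parts contribute $O(\ell^{2\alpha}+\ell^{2\alpha+2}/t)$.

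The remaining part satisfies $g^2\mathbf 1_{E^c}\le4e^2$, so its mass $m_U$ on a cell $U$ is at most $4\int_U\omega$. Couple its normalised restriction to $U$ independently with the uniform law on $U$. Since $|\psi(u)-\tilde\psi(u')|\lesssim\ell$ for $u,u'\in U$, the cell contributes at most
\[
\kappa\Big(m_U,\int_U\omega\Big)+Cm_U\frac{\ell^2}t\lesssim\Big(1+\frac{\ell^2}t\Big)\int_U\omega .
\]
We sum these bounds, use $\sigma\le\ell$, and apply Lemma~\ref{lem:heat}(a):
\[
\|\nabla\log\nu^+-s_0\|^2_{I_i,\mu}\le2\KL(\mu_{t_{i-1}}\|\nu^+_{t_{i-1}})\lesssim\ell^{2\alpha+2}/t_i+n^{-2}.
\]
In view of Lemma~\ref{lem:heat}(c), it remains to compute $\nu_t$ and $\nabla\nu_t$ with negligible error. As $t\le h^2$, only $O(1)$ of the reflected points $x_z$ matter, and each is affine in $x$. So it suffices to compute $\partial^\beta\varphi_t*\nu(x)$ for $|\beta|\le1$, $t\in I_i$ and bounded $x$.

\medskip\noindent\textbf{Step 3: the contribution of one block.}
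Let $u_Q$ be a corner of $Q$, and let $A_Q$ be the pseudo-inverse of $D\psi(u_Q)$. By (A1), $A_QD\psi(u_Q)=I_d$ and $\|A_Q\|\le R$. The \emph{record} $\theta_Q$ consists of $u_Q$, $A_Q$ and, for each coded function, the coefficients of $P_Q$, the number $\varepsilon_Q$ and the index of $w_Q$ in $\mathcal A$. It has $O(1)$ entries. We build a circuit $\Gamma(x,t,\theta)$, independent of $Q$, such that $\Gamma(x,t,\theta_Q)$ equals
\[
\int_Q\partial^\beta\varphi_t(x-\tilde\psi(u))\tilde f(u)\dd u
\]
up to a negligible error.

Each of the $O(M)$ coefficients of $w_Q$ is obtained from its index by a piecewise linear function with $|\mathcal A|$ knots. Products and sums then give the polynomials $\tilde\psi|_U$ and $\tilde f|_U$ for each of the $M$ cells $U\subset Q$. Fix such a cell. Applying Markov's inequality for polynomials to the difference between $\tilde\psi$ and an affine Taylor polynomial of $\psi$ on $U$, we find
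\[
\sup_U|D\tilde\psi-D\psi(u_Q)|\lesssim\bar\ell^{\,\alpha\wedge1}\le n^{-c}.
\]
We locate the relevant part of $U$ by a Newton-type iteration, as is done for the nearest-point projection in \cite{fu}. Starting at a corner of $U$, set
\[
u^{j+1}=\operatorname{proj}_U\big(u^j+A_Q(x-\tilde\psi(u^j))\big).
\]
If $u\in U$ and $|x-\tilde\psi(u)|\le\sigma\log n$, then
\[
|u^{j+1}-u|\le Cn^{-c}|u^j-u|+R\sigma\log n .
\]
Since $\sigma\ge n^{-1}$, after $O(1)$ steps we reach a point $u^*\in U$ within $\sigma\log^2n$ of every such $u$. Up to a negligible error, we may therefore integrate only over the box $U\cap\{|u-u^*|_\infty\le\sigma\log^2n\}$. Its endpoints are piecewise linear in $u^*$.

On this box, use a composite tensor Gauss rule of order $p$ with $\lceil n^\gamma\rceil$ subintervals per axis. On $U$, the derivatives of $\tilde\psi$ of order $j\ge1$ are $O(\ell^{1-j})=O(\sigma^{1-j})$, and those of $\tilde f$ are $O(\sigma^{-j}\|\tilde f\|_\infty)$. So the derivatives of order $p$ of the integrand are $O(n^{C}\sigma^{-p})$, with $C$ independent of $p$. The quadrature error is $O(n^{C-\gamma p}\log^{2p}n)$, which is negligible. The resulting circuit $\Gamma$ has bounded depth and $O(n^{\gamma d}\log n)$ wires and gates.

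\medskip\noindent\textbf{Step 4: retrieving the records.}
Put $r=2\bar\ell\log n$, $y_Q=\psi(u_Q)$ and
\[
\chi_Q(x)=1\wedge(3-|x-y_Q|_\infty/r)_+,\qquad\chi_Q'(x)=1\wedge(2-|x-y_Q|_\infty/r)_+ .
\]
If $\chi'_Q(x)<1$, then $|x-\tilde\psi(u)|\ge\sigma\log n$ on $Q$, so the contribution of $Q$ is negligible. Thus $\sum_Q\chi'_Q(x)\Gamma(x,t,\theta_Q)$ equals $\partial^\beta\varphi_t*\nu(x)$ up to a negligible error.

Colour the blocks by their coordinates modulo $\lceil C\log n\rceil$. By (A1), for large $C$, distinct blocks of the same colour satisfy $|y_Q-y_{Q'}|_\infty>6r$. For any $x$, at most one block of each colour therefore has $\chi_Q(x)\ne0$. Also, $\chi_Q=1$ wherever $\chi'_Q\ne0$. Summing over the colour classes $\mathcal C$, we get the exact identity
\[
\sum_Q\chi'_Q(x)\,\Gamma(x,t,\theta_Q)=\sum_{\mathcal C}\Big(\sum_{Q\in\mathcal C}\chi'_Q(x)\Big)\,\Gamma\Big(x,t,\sum_{Q\in\mathcal C}\chi_Q(x)\theta_Q\Big).
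\]
The inner sums use only affine and ReLU gates, with $O(1)$ wires per block. There are $O(\log^dn)$ copies of $\Gamma$. By Lemma~\ref{lem:circuit}, the total size of the network is
\[
O\big(\ell^{-d}/\log n+n^{(d+2)\gamma}\big)=O(\ell^{-d}/\log n).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:deconv}}\label{app:deconv}

Put $\tau=t_*\asymp h^2$ and $\epsilon=\|\mu_\tau-\nu_\tau\|_1+h^\alpha$. For a $1$-Lipschitz function $F$, the function $G=F-P_\tau F$ is $2$-Lipschitz and $|G|\lesssim h$. Extend it to $\R^D$ by composing with $\pi$. It suffices to show that $\int G\dd(\mu-\nu)\lesssim h\epsilon$.

We use three standard facts on $B^\alpha_{1,\infty}(\R^d)$; see \cite{devore,triebel}. The space is stable under multiplication by $C^\alpha$ functions and under $C^{\alpha+1}$ changes of variables. For $f$ with bounded norm and an integer $m>\alpha$,
\begin{equation}\label{eq:besov}
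\|(\mathrm{Id}-e^{\tau\Delta})^mf\|_1\lesssim h^\alpha,\qquad h^{-d}\int b_f(u_0)\dd u_0\lesssim h^\alpha .
\end{equation}
Here $b_f(u_0)$ is the error of best approximation of $f$ in $L^1(\cB(u_0,h))$ by polynomials of degree at most $m$.

\medskip\noindent\textbf{Step 1: common coordinates.}
Take a smooth partition of unity on $\Omega$ with $O(1)$ functions $\chi$, each supported in a ball of small fixed radius. We treat one of them. For any two $d$-planes, the plane that bisects their principal angles makes angles of at most $\pi/4$ with both. Apply this to tangent planes of the two graphs in (B), and use the inverse function theorem. We obtain orthonormal coordinates $(u,z)\in\R^d\times\R^{D-d}$ in which
\[
\chi\mu=(\mathrm{id},\phi_1)_\#(f_1\dd u),\qquad\chi\nu=(\mathrm{id},\phi_2)_\#(f_2\dd u).
\]
The $\phi_j$ are bounded in $C^{\alpha+1}(\R^d)$, and the $f_j\ge0$ are bounded in $B^\alpha_{1,\infty}(\R^d)$. If the ball misses one of the supports, we take the corresponding $f_j$ to be zero. Then
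\begin{equation}\label{eq:split}
\int G\chi\dd(\mu-\nu)\lesssim h\|f_1-f_2\|_1+\int(|\phi_1-\phi_2|\wedge h)f_1 .
\end{equation}

\noindent\textbf{Step 2: local moments.}
Define on $\R^D$
\[
E=\varphi_{2\tau}*|\varphi_\tau*(\mu-\nu)|+h^\alpha\varphi_{4\tau}*(\mu+\nu).
\]
The supports stay away from $\partial\Omega$, so reflection affects only a mass $O(e^{-c/\tau})$. Hence $\|E\|_1\lesssim\epsilon$. For every $x_0\in\R^D$ and every polynomial $p$ of bounded degree with bounded coefficients,
\begin{equation}\label{eq:mom}
\Big|\int p\Big(\frac{y-x_0}h\Big)\varphi_{2\tau}(y-x_0)\chi(y)\,(\mu-\nu)(\mathrm dy)\Big|\lesssim E(x_0).
\end{equation}
To see this, replace $\chi$ by its Taylor polynomial of degree $\lceil\alpha\rceil$ at $x_0$. The remainder is bounded by the second term of $E$. The new integrand is a bounded linear combination of translates of $h^{|\beta|}\partial^\beta\varphi_{2\tau}=\varphi_\tau*h^{|\beta|}\partial^\beta\varphi_\tau$. Since $|h^{|\beta|}\partial^\beta\varphi_\tau|\lesssim\varphi_{2\tau}$, its integral is bounded by the first term of $E$.

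Take $p=1$ in \eqref{eq:mom} and integrate over $x_0$. Passing to the marginal in $u$, we get $\|e^{\tau\Delta}(f_1-f_2)\|_1\lesssim\epsilon$. Now $\mathrm{Id}-(\mathrm{Id}-e^{\tau\Delta})^m$ is $e^{\tau\Delta}$ times a bounded operator on $L^1$. So \eqref{eq:besov} gives $\|f_1-f_2\|_1\lesssim\epsilon$. If $d=D$, the proof is complete.

\medskip\noindent\textbf{Step 3: the distance between the graphs.}
Fix $u_0\in\R^d$ and $\zeta\in\R^{D-d}$ with $|\zeta|\le h$. Put $x_0=(u_0,\phi_1(u_0)+\zeta)$ and $\cB=\cB(u_0,h)$. Let $T_j$ be the Taylor polynomial of $\phi_j$ at $u_0$ of degree $\lceil\alpha\rceil$. Let $T=T_1-T_2$ and $\vartheta=\sup_\cB|T|$. If $\vartheta>0$, consider the polynomial
\[
(u,z)\mapsto\frac{(z-T_2(u))\cdot T(u)}{\vartheta(\vartheta+h)} .
\]
In the variable $((u,z)-x_0)/h$, the coefficients of $z-T_2(u)$ are $O(\vartheta+h)$ and those of $T$ are $O(\vartheta)$. So \eqref{eq:mom} applies.

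On the first graph, this polynomial equals $|T|^2/(\vartheta(\vartheta+h))$ up to an error $O(h^\alpha(1+|u-u_0|/h)^C)$. On the second graph, it vanishes up to an error of the same order. These errors contribute $O(E(x_0))$. On the first graph above $\cB$, the Gaussian weight is $\gtrsim h^{-D}$. Hence
\[
\frac1{\vartheta(\vartheta+h)}\int_\cB|T|^2f_1\lesssim h^DE(x_0).
\]
For polynomials $P$ of degree at most $m$, scaling and compactness give $\int_\cB|T|^2|P|\ge c\vartheta^2\int_\cB|P|$. Choosing $P$ to be the best approximation of $f_1\ge0$, we obtain
\[
\int_\cB|T|^2f_1\ge c\vartheta^2\int_\cB f_1-(1+c)\vartheta^2b_{f_1}(u_0).
\]
On $\cB$ we also have $|\phi_1-\phi_2|\wedge h\lesssim h\vartheta/(\vartheta+h)+h^{\alpha+1}$. Combining these bounds gives
\[
\int_\cB(|\phi_1-\phi_2|\wedge h)f_1\lesssim h\Big(h^DE(x_0)+b_{f_1}(u_0)+h^\alpha\int_\cB f_1\Big),
\]
which also holds if $\vartheta=0$. Average over $\zeta$, integrate over $u_0$, and divide by $h^d$. By \eqref{eq:besov}, the last term of \eqref{eq:split} is $O(h\epsilon)$.\qed

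\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Embed $[0,1]^d$ in $\Omega$ by $u\mapsto(u,\frac12,\dots,\frac12)$. Consider the densities
\[
f_\xi=f_0+cn^{-1/2}\sum_\lambda\xi_\lambda e_\lambda,
\]
where the $\xi_\lambda$ are independent random signs and the $e_\lambda$ are orthonormal with mean zero. In each case below, $f_0$ is a positive constant on the supports of the $e_\lambda$, and $\|f_\xi-f_0\|_{C^\alpha}\lesssim c$. So $f_\xi$ lies in the required classes for small $c$ and large $R$.

Let $\xi'$ be drawn from the posterior, independently of $\xi$ given the data. The triangle inequality gives
\[
\E\,\W(f_\xi,f_{\xi'})\le2\,\E\,\W(f_\xi,\tilde\mu).
\]
Flipping one sign changes the law of the sample by $O(c^2)$ in relative entropy, hence by at most $1/2$ in total variation if $c$ is small. As in Assouad's lemma, it follows that $\E(\xi_\lambda-\xi'_\lambda)^2\ge1$.

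\emph{The case $d\ne2$.} Let $f_0$ be the square of a smooth function that is supported in $[\frac14,\frac34]^d$ and constant on a smaller cube. Take $r\asymp h$ if $d\ge3$ and $r\asymp1$ if $d=1$. Place $\asymp r^{-d}$ disjoint bumps $e_\lambda=r^{-d/2}e((\cdot-u_\lambda)/r)$ in the smaller cube, with $e$ fixed and smooth. The test function $r^{1+d/2}\sum(\xi_\lambda-\xi'_\lambda)e_\lambda$ is $O(1)$-Lipschitz. Therefore
\[
\E\,\W(f_\xi,f_{\xi'})\gtrsim n^{-1/2}r^{1-d/2}\asymp r_n .
\]

\emph{The case $d=2$.} Let $f_0=1$ and $e_\lambda(u)=2\cos(\pi\lambda_1u_1)\cos(\pi\lambda_2u_2)$, for $1\le\lambda_1,\lambda_2\le n^{1/(2\alpha+6)}$. Let $V$ solve $-\Delta V=f_\xi-f_{\xi'}$ with Neumann boundary conditions, and put $v=\log n/n$. We have $\sum|\lambda|^{-2}\asymp\log n$. Orthogonality, and Khintchine's inequality applied to $\xi$ and $\xi'$ separately, give
\[
\E\|\nabla V\|_2^2\gtrsim v,\qquad\E\|\nabla V\|_4^4\lesssim v^2 .
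\]
We now argue as for the matching problem in \cite{ast}. By Lipschitz truncation \cite{acerbi}, for each $\theta>0$ there is a $C\theta$-Lipschitz function $F$ with $|\{F\ne V\}|\le C\theta^{-4}\|\nabla V\|_4^4$. Integration by parts and H\"older's inequality yield
\begin{align*}
C\theta\,\W(f_\xi,f_{\xi'})\ge\int\nabla F\cdot\nabla V&\ge\|\nabla V\|_2^2-\int_{\{F\ne V\}}\big(|\nabla V|^2+C\theta|\nabla V|\big)\\
&\ge\|\nabla V\|_2^2-C'\theta^{-2}\|\nabla V\|_4^4 .
\end{align*}
Take expectations, with $\theta$ a large multiple of $\sqrt v$. This gives $\E\,\W(f_\xi,f_{\xi'})\gtrsim\sqrt v$.\qed

\section{Basic neural network approximation results}\label{app:nn}

A \emph{circuit} is a directed acyclic graph of bounded depth. Its gates are affine maps with arbitrary fan-in, the ReLU, and three \emph{special} gates:
\[
(x,y)\mapsto xy,\qquad x\mapsto e^{-x_+},\qquad x\mapsto(x\vee n^{-C})^{-1/2}.
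\]
The inputs, the coefficients and the number of wires are bounded by $n^C$. Maxima and minima of two numbers are exactly representable, and so are reciprocals of numbers above $n^{-C}$. A continuous piecewise linear function of one variable with $N$ knots needs $O(N)$ wires. The following lemma uses the bounded-depth multiplication idea of \cite{pv}, which builds on \cite{yarotsky}.

\begin{lemma}\label{lem:circuit}
Fix $\gamma,A>0$. A circuit with $N_1$ wires and $N_2$ special gates is approximated within $n^{-A}$, uniformly on its inputs, by a ReLU network of depth $O(1)$ with $O(N_1+n^\gamma N_2)$ non-zero parameters, each bounded by $n^{O(1)}$.
\end{lemma}

\begin{proof}
Since the depth is bounded, all values in the circuit are $n^{O(1)}$, and all gates are $n^{O(1)}$-Lipschitz on the relevant range. Carrying a value through one layer costs $O(1)$ parameters. It therefore suffices to approximate each special gate, on a range of size $n^{O(1)}$, to an arbitrary polynomial accuracy, with bounded depth and $O(n^\gamma)$ parameters.

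Let $N=\lceil n^{\gamma/3}\rceil$ and $\varsigma(x)=x(1-x)$ on $[0,1]$. Let $\iota$ be the piecewise linear interpolant of $\varsigma$ at the multiples of $1/N$. Let $\Xi\colon[0,1]\to[0,1]$ be the sawtooth function with $N$ linear pieces, each onto $[0,1]$. Then
\[
\varsigma=\iota+N^{-2}\,\varsigma\circ\Xi .
\]
Iterating this identity $p$ times approximates $\varsigma$ within $N^{-2p}$, with depth $O(p)$ and size $O(pN)$. Rescaling and polarisation give the product gate.

For the exponential, clip the argument to $[0,\log^2n]$ and take a grid of mesh $1/N$. For the inverse square root, clip the argument from below and take a geometric grid of ratio $1+1/N$. In both cases, glue the Taylor polynomials of degree $p$ at the grid points with hat functions. The error is $O(n^{C'}N^{-p})$, with $C'$ independent of $p$. The result is a circuit whose only special gates are $O(N\log^2n)$ products. Each of these costs $O(N)$ parameters, which completes the proof.
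\end{proof}

\end{document}
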